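# Centreless factorisation bialgebras have exactly one spectral R-matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latyntsev's main theorem says that the representations of a factorisation bialgebra admit a braiding if and only if the bialgebra has a spectral R-matrix. It does not say when either exists. We prove that a strong factorisation bialgebra with trivial centre, on the Ran space of any smooth variety, always has exactly one spectral R-matrix and exactly one braiding, and that this braiding is symmetric. No antipode, grading, finiteness condition or classical r-matrix is assumed. The main tool is a rigidity theorem for automorphisms of tensor products of algebras.

## 1. Results

### 1.1 What was known

The starting point is the equivalence just quoted [La, Theorem 2.4.2]. The strongest related results I know are the following. I cite them from memory and could not search the literature.

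* **Dictionaries.** Over a point, braidings correspond bijectively to R-matrices. This is classical for bialgebras, is due to Bruguières–Virelizier for bimonads [BV], and was extended to duoidal categories by Zorman [Zo]. These results do not produce R-matrices.
* **Particular algebras.** Drinfeld obtained existence, uniqueness and unitarity of the spectral R-matrix for Yangians of simple Lie algebras [Dr]; see [GTW] for a constructive proof. Other constructions start from a classical r-matrix [EK], from stable envelopes [MO], or from a specific algebra [AGW, AN].
* **Exchange operators.** Etingof–Kazhdan show that nondegeneracy forces the exchange operator of a quantum vertex algebra to satisfy the Yang–Baxter, unitarity and hexagon identities [EK]. They do not show that it is conjugation by an R-matrix. Cautis–Williams construct renormalised r-matrices when a commutative factorisation structure on the category is already given [CW].

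I know of no general existence theorem for factorisation bialgebras.

### 1.2 Definitions

We use the comodule form of the theory, which is the form [La, §3.3] uses for vertex quantum groups. We write $\Delta c=c_1\otimes c_2$, $\epsilon$ for counits, and $*$ for convolution. A functional $f$ is *central* if $f*\mathrm{id}=\mathrm{id}*f$.

Let $k$ be algebraically closed of characteristic zero, and let $X$ be a smooth connected variety of positive dimension. Let $(\Lambda,\mathfrak m)$ be a finite-dimensional commutative local $k$-algebra. The basic case is $\Lambda=k$; general $\Lambda$ allows deformations.

For a commutative $k$-algebra $R$, let $\operatorname{Ran}(R)$ be the set of nonempty finite subsets of $X(R_{\rm red})$. Two subsets are *disjoint* if their graphs are. *Natural* families are those compatible with base change in $R$.

A **strong factorisation bialgebra** consists of:

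* natural flat $R\otimes\Lambda$-coalgebras $H_I$ for $I\in\operatorname{Ran}(R)$, locally free when $I$ is a singleton;
* natural associative coalgebra isomorphisms $m_{I,J}:H_I\otimes H_J\to H_{I\cup J}$ for disjoint $I,J$;
* natural grouplike elements $1\in H_I$ with $m(1\otimes1)=1$ and $m_{I,J}(1\otimes h)=m_{J,I}(h\otimes1)$.

The last condition holds for any unital factorisation algebra. The product need not be commutative.

Put $m^{\rm op}=m_{J,I}\circ\mathrm{flip}$. A **spectral R-matrix** is a natural family of convolution-invertible functionals $r$ on $H_I\otimes H_J$ satisfying
$$m^{\rm op}*r=r*m,\tag{R1}$$
$$r(m\otimes\mathrm{id})=r_{13}*r_{23},\qquad r(\mathrm{id}\otimes m)=r_{13}*r_{12}.\tag{R2}$$

A *deformation* of $I\in\operatorname{Ran}(R)$ is an element $\tilde I\in\operatorname{Ran}(R[[s_1,\dots,s_N]])$ reducing to $I$. An *arc* is a deformation with one parameter. Modulo $(s)^n$, the sets $\tilde I$ and $I$ define the same point of $\operatorname{Ran}$. In the limit we get a map
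$$\pi:H_{\tilde I}\to H_I[[s]].$$
So a functional $f$ on $H_I$ has an *extension* $\tilde f=f\pi$. Extension respects convolution, base change, substitution of parameters and iteration. We use it on tensor products too.

Call $H$ **centreless** if the following holds for $\bar H=H/\mathfrak mH$, every field $K\supseteq k$ and every $x\in X(K)$: a functional on $\bar H_x$ whose extension to every arc is central lies in $K\epsilon$.

Along an arc, $x$ may split into several points. So this is much weaker than asking that the algebra $\bar H_x^*$ have trivial centre.

### 1.3 What is new

**Theorem A (main theorem).** *Let $H$ be a centreless strong factorisation bialgebra.*

1. *The natural solutions of the linear equation* (R1) *form a free $\Lambda$-module of rank one, generated by a solution $r$ with $r(1\otimes1)=1$.*
2. *This $r$ is invertible and satisfies* (R2), *the Yang–Baxter equation, $r(1\otimes-)=r(-\otimes1)=\epsilon$, and $r_{21}*r=\epsilon$.*
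3. *The factorisation category of $H$-comodules has exactly one braiding, and it is symmetric.*
4. *The family $r$ is invariant under any algebraic group acting on $(X,H)$.*

Part 4 covers the translation-equivariant rational, multiplicative and elliptic settings of [La].

**Corollary B.** *Let $X$ be a curve, $G$ an affine algebraic group, and $L^+G$ its factorisation group of jets. Then $\mathcal O(L^+G)$ has a unique spectral R-matrix if and only if $Z(G)=1$. In that case, every formal deformation of it as a strong factorisation bialgebra has exactly one spectral R-matrix.*

Thus a conclusion of Drinfeld's type holds for every curve, every centreless group, reductive or not, and every quantisation.

The key step is the following result. A *pseudocompact* algebra is an inverse limit of finite-dimensional algebras, or equivalently the dual of a coalgebra.

**Theorem C (rigidity).** *Let $A,B$ be pseudocompact algebras over a field $K$, both with centre $K$, with continuous characters $\chi_A,\chi_B$. A continuous automorphism $\Sigma$ of $A\hat\otimes B$ is inner if*
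$$(\chi_A\otimes\mathrm{id})\Sigma=\chi_A\otimes\mathrm{id},\qquad(\mathrm{id}\otimes\chi_B)\Sigma=\mathrm{id}\otimes\chi_B.$$

**Scope.** Section 2 upgrades Latyntsev's equivalence to a bijection over any braided factorisation space and corrects it for general backgrounds. That argument is standard; the substantial new results are A–C. Section 6 shows that both existence and uniqueness can fail when $H$ has a centre.

Theorem A concerns the unordered Ran space, since a braiding requires $m$ and $m^{\rm op}$ to have the same target. I do not use the identification with the ordered theory asserted in [La, Appendix A.2].

**Borrowed ideas.** Theorem C is modelled on the rigidity lemma proving that abelian varieties are commutative. The proofs also use Kuranishi-style gauge fixing and a variant of the Gerstenhaber–Schack algebra of a diagram.

## 2. Braidings and R-matrices

In this section only, let $Y$ be any braided factorisation space and $\mathcal E$ a braided factorisation category over it. Assume that the fibres of $\mathcal E$ are monoidal and that all structure functors and isomorphisms are strong monoidal. Let $H$ be a family of coalgebras in the fibres, with an associative factorisation product by coalgebra maps. The product need not be invertible.

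A point of the multiplication correspondence, lying over $(y_1,y_2)$ and $y$, gives a monoidal functor
$$F:\mathcal V=\mathcal E_{y_1}\times\mathcal E_{y_2}\to\mathcal E_y.$$
It also gives a coalgebra $C=(H_{y_1},H_{y_2})$ in $\mathcal V$ and coalgebra maps $m,m^{\rm op}:FC\to H_y$. Here $m^{\rm op}$, and the leg notation in (R2), use the braiding of $\mathcal E$.

After composing with the inverse background braiding, a braiding on comodules becomes a family of automorphisms $\beta_V$ of $FV$, functorial in the $C$-comodule $V$. Call the braiding *linear* if $\beta_{N\otimes V}=\mathrm{id}_{FN}\otimes\beta_V$ for all $N\in\mathcal V$.

**Proposition 1.** *Linear braidings correspond bijectively to spectral R-matrices, and symmetric ones to those with $r_{21}*r=\epsilon$. If the fibres of $\mathcal E$ are the categories of modules over the test rings, every braiding is linear.*

*Proof.* Let $\beta$ be a linear functorial endomorphism, and put $r=F(\epsilon)\beta_C$. The coaction $\rho:V\to V\otimes C$ is a comodule map, so
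$$F(\rho)\beta_V=(\mathrm{id}\otimes\beta_C)F(\rho).$$
Applying the counit gives $\beta_V=(\mathrm{id}\otimes r)F(\rho)$. Conversely, this formula defines a linear functorial endomorphism for every $r$.

This bijection takes composition to convolution. The maps $\beta_V$ carry the coaction through $m$ to the coaction through $m^{\rm op}$ exactly when (R1) holds; for necessity, take $V=C$ and apply the counit. Applying the bijection with three factors turns the hexagons into (R2). Applying it to the double braiding gives $r_{21}*r$.

For modules over a ring, linearity follows from functoriality along the maps $v\mapsto n\otimes v$. ∎

The module version of the bijection follows by passing to opposite categories.

**Linearity cannot be omitted.** Take $Y=\mathrm{pt}$ and $\mathcal E=\operatorname{Rep}\Gamma$ with $\Gamma$ finite and nonabelian. Let $A=\mathcal O(\Gamma)$, with the conjugation action. Its modules in $\mathcal E$ are the equivariant $\Gamma$-graded vector spaces, braided by $v_g\otimes w\mapsto gw\otimes v_g$. But $A$ is commutative and not cocommutative, so it has no R-matrix. Hence [La, Theorem 2.4.2] needs such a hypothesis for general backgrounds.

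## 3. Proof of Theorem C

Modules over $A$ or $B$ are finite-dimensional and continuous, except for the bimodules $M_V$ below. We use these standard facts about a pseudocompact algebra $B$ over an algebraically closed field:

* The quotient by the radical $\mathfrak J$ is $\prod_W\operatorname{End}W$, where $W$ runs over the simple modules.
* The closed powers $\mathfrak J^n$ tend to zero, and idempotents lift modulo $\mathfrak J$.
* Invertibility of elements and vanishing of idempotents can be tested on simple modules.

The simple $A\hat\otimes B$-modules are the tensor products of simple modules.

### Step 0: enlarging the field

The equation $\Sigma(\xi)g=g\xi$ for all $\xi$ is a linear system for the functional $g$ on the dual coalgebra, each equation involving finitely many values of $g$. Centrality is a system of the same kind. Having a one-dimensional solution space is therefore unaffected by field extension.

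If an invertible solution exists over an extension, the solution space there is one-dimensional, because the centre of $A\hat\otimes B$ is scalar. So a nonzero solution exists over $K$, and it is invertible.

We may thus assume that $K$ is algebraically closed, uncountable, and of cardinality greater than the number of simple $A$-modules.

### Step 1: simple $B$-modules

For a $B$-module $(V,\rho_V)$, put
$$\Sigma_V=(\mathrm{id}\otimes\rho_V)\Sigma:A\hat\otimes B\to A\otimes\operatorname{End}V.$$
Call a simple module $W$ *good* if $\Sigma_W=\operatorname{Ad}(g_W)(\mathrm{id}\otimes\rho_W)$ for a unit $g_W$ with $(\chi_A\otimes\mathrm{id})g_W=1$. The module $\chi_B$ is good.

**Claim.** *Let $W$ be good and let $W'\not\cong W$ be simple. If there is a nonsplit extension $V$ of either by the other, then $W'$ is good.*

Let $M_V=A\otimes V$, with $A\hat\otimes B$ acting on the left through $\Sigma_V$ and $A$ acting on the right. For an $A$-module $E$ we have $M_V\otimes_AE=\Sigma^*(E\otimes V)$. As an $A$-bimodule, $M_W\cong A^{\dim W}$.

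The functor $\Sigma^*$ permutes the simple modules and fixes each $E\otimes W$. Hence, for simple $E$,
$$\Sigma^*(E\otimes W')\cong E'\otimes W''\quad\text{with }W''\not\cong W.$$
Choose an idempotent $e\in B$ acting as $1$ on $W$ and as $0$ on all other simple modules. It acts as $1$ on $M_W$ and, by the last formula, as $0$ on $M_{W'}$. It therefore splits $M_V$ as $M_W\oplus M_{W'}$, as an $A$-bimodule. Each $b\in B$ acts by a triangular matrix of $A$-bimodule maps.

Suppose $W$ is the submodule of $V$; the other case is the same with the bimodule maps reversed. Fix a simple $E$. The module $E\otimes V$ is not semisimple, so for some $b$ the off-diagonal entry stays nonzero after applying $-\otimes_AE$. Thus some bimodule map $M_{W'}\to A$ induces a nonzero $A$-linear map $E'\otimes W''\to E$.

It follows that $E'\cong E$, and so $\dim W''=\dim W'=:d$. The map
$$\operatorname{Hom}_{A\text{-}A}(M_{W'},A)\to\operatorname{Hom}_A(E\otimes W'',E)=(W'')^*$$
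is nonzero and right $B$-linear, hence surjective. So some bimodule map $\xi:M_{W'}\to A^d$ has $\xi\otimes_AE$ invertible.

We now choose one $\xi$ for all $E$. The bimodule maps form a closed subspace of $\operatorname{Mat}_d(A)$, which is therefore a product of copies of $K$. Each $\det(\xi\otimes_AE)$ is a nonzero polynomial in finitely many coordinates. Well-order the coordinates and assign values successively, keeping all these polynomials nonzero. At each step each polynomial excludes finitely many values, so fewer than $|K|$ values are excluded. The resulting $\xi$ is invertible.

We obtain a unit $g$ with $\Sigma_{W'}(a\otimes1)=g(a\otimes1)g^{-1}$. Multiplying on the right by a constant matrix, we arrange $(\chi_A\otimes\mathrm{id})g=1$. The element $g^{-1}\Sigma_{W'}(1\otimes b)g$ commutes with $A\otimes1$, so it lies in $1\otimes\operatorname{End}W'$. Applying $\chi_A\otimes\mathrm{id}$ identifies it as $1\otimes\rho_{W'}(b)$. This proves the claim.

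Suppose some simple module were not good. By the claim and induction on length, every $B$-module would split canonically into a part with only good composition factors and a part with none. This would give a nontrivial central idempotent of $B$. So all simple modules are good.

Put $A^+=\ker\chi_A$. Lift $(g_W)_W$ to a unit in $1+A^+\hat\otimes B$, and compose $\Sigma$ with conjugation by its inverse. We may then assume
$$\Sigma\equiv\mathrm{id}\pmod{A\hat\otimes\mathfrak J},\qquad(\chi_A\otimes\mathrm{id})\Sigma=\chi_A\otimes\mathrm{id}.\tag{1}$$

### Step 2: gauge fixing

Let $Q=\prod_{a\in A}A$. It contains $A$ diagonally, and it contains the tautological element $\mathbf a=(a)_{a\in A}$. The map $A^+\to Q$, $x\mapsto[\mathbf a,x]$, is injective because $Z(A)=K$. It is dual to a surjection of vector spaces, so it has a continuous linear left inverse. Tensoring with $B$ gives a $B$-bimodule map
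$$L:Q\hat\otimes B\to A^+\hat\otimes B,\qquad L[\mathbf a,x]=x\quad(x\in A^+\hat\otimes B).$$

Write $(\Sigma(a\otimes1))_a=\mathbf a+\delta$, with $\delta\in Q\hat\otimes\mathfrak J$. Suppose $x=L\delta$ lies in $A^+\hat\otimes\mathfrak J^n$. Conjugation by $1+x$ replaces $\delta$ by $\delta-[\mathbf a,x]$ modulo $\mathfrak J^{n+1}$. So the new $L\delta$ lies in $A^+\hat\otimes\mathfrak J^{n+1}$.

The product of the successive conjugating elements converges, and (1) is preserved. We may therefore assume $L\delta=0$.

### Step 3: conclusion

By (1), $\Sigma(1\otimes b)=1\otimes b+\eta$ with $\eta\in A^+\hat\otimes B$. This element commutes with $\mathbf a+\delta$, so
$$[\mathbf a,\eta]+[\delta,1\otimes b]+[\delta,\eta]=0.$$
Apply $L$. The middle term gives $[L\delta,1\otimes b]=0$, so $\eta=-L[\delta,\eta]$. By iteration, $\eta\in A^+\hat\otimes\mathfrak J^n$ for every $n$. Hence $\eta=0$.

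The displayed equation now says that $\delta$ commutes with $B$. Thus $\delta\in Q\hat\otimes(Z(B)\cap\mathfrak J)=0$. The modified $\Sigma$ is the identity, so the original one is inner. ∎

## 4. The R-matrix at a point

Let $H$ be as in Theorem A. Put $S_{I,J}=m^{-1}m^{\rm op}$. This is a natural coalgebra automorphism of $H_I\otimes H_J$ fixing all elements $1\otimes h$ and $h\otimes1$. Equation (R1) becomes
$$S*r=r*\mathrm{id}.\tag{2}$$
Fix a field $K\supseteq k$ and disjoint $I,J\in\operatorname{Ran}(K)$. Call a functional $r$ on $H_I\otimes H_J$ *admissible* if it is invertible, $r(1\otimes1)=1$, and $\tilde r$ satisfies (2) on every arc through $(I,J)$.

**Lemma 2.** *If $r$ is admissible, then $\tilde r$ satisfies (2) on every deformation over $K'[[s_1,\dots,s_N]]$, for every field extension $K'/K$.*

*Proof.* Every such deformation is a base change of the universal one over a completed local ring $R$ of some $X_K^n$ at a $K$-point. So it suffices to show that arcs detect nonzero elements of $H_{\tilde I}\otimes H_{\tilde J}$ over $R$.

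Choose $0\ne d\in R$ vanishing on all diagonals. The module is flat, so it embeds in its localisation at $d$. By factorisation, that localisation is free over $R[1/d]$. If an element has a nonzero coordinate $g/d^l$, restrict to a formal line on which $gd\neq0$. ∎

**Lemma 3.** *Let $I_1,\dots,I_n\in\operatorname{Ran}(K)$ be pairwise disjoint. A functional $f$ on $\bigotimes H_{I_i}$ whose extension to every arc is central equals $f(1)\epsilon$.*

*Proof.* Using $m$, we may assume that the $I_i$ are singletons. First let $\Lambda=k$. Deform only the $i$th point, and apply counits to the other output factors of the centrality equation. This shows that $f$, with its other arguments fixed, is central on all arcs through that point. So $f$ is a multiple of the counit in each variable.

For general $\Lambda$, subtract $f(1)\epsilon$. If $f$ has values in $K\otimes\mathfrak m^l$, its components modulo $\mathfrak m^{l+1}$ are functionals on the reduction. By flatness they are central on all arcs. They vanish at $1$, so they are zero. Induction on $l$ gives $f=0$. ∎

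If $r,r'$ are admissible, then $r^{-1}*r'$ is central on all arcs, so $r=r'$. Likewise $r(1\otimes-)$ and $r(-\otimes1)$ are central on all arcs, so both equal $\epsilon$.

**Proposition 4.** *An admissible functional exists.*

### 4.1 Proof for $\Lambda=k$

We encode all arcs in two algebras with scalar centre and apply Theorem C.

Let $\alpha$ range over arcs through $I$, with parameter $t$. Let $\beta$ range over arcs through $J$, with parameter $u$. For a $K[[t]]$-module and a $K[[u]]$-module, $\boxtimes$ denotes the tensor product of their base changes to $K[[t,u]]$.

**(i) Two lattices.** Order the elements of $\alpha$ and put $P_\alpha=\bigotimes_{x\in\alpha}H_x$. This coalgebra is free over $K[[t]]$. The elements of $\alpha$ are disjoint over $K((t))$, so $m$ identifies
$$P_\alpha[1/t]=H_\alpha[1/t]=:D_\alpha.$$
Make the same definitions for $\beta$.

Put $\sigma_{I,J}=m_{J,I}^{-1}m_{I,J}$. Associativity gives
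$$\sigma_{I\cup I',J}(m\otimes\mathrm{id})=(\mathrm{id}\otimes m)(\sigma_{I,J}\otimes\mathrm{id})(\mathrm{id}\otimes\sigma_{I',J}),$$
since both sides become the triple product after composing with $m_{J,I\cup I'}$. The same holds in the second variable.

Since $S=\sigma^{-1}\circ\mathrm{flip}$, the automorphism $S_{\alpha,\beta}$ of $D_\alpha\boxtimes D_\beta$ is a composite of the $S_{x,\beta}$ with $x\in\alpha$. It is also a composite of the $S_{\alpha,y}$, and a composite of the $S_{x,y}$. All these automorphisms are defined over $K[[t,u]]$. Hence $S^{\pm1}$ preserves the four lattices
$$H_\alpha\boxtimes H_\beta,\quad P_\alpha\boxtimes H_\beta,\quad H_\alpha\boxtimes P_\beta,\quad P_\alpha\boxtimes P_\beta.$$

**(ii) A triangular coalgebra.** Put $N_1=H_\alpha$, $N_2=P_\alpha$ and
$$N_{ij}=\{c\in D_\alpha:\Delta c\in N_i\otimes N_j\}\qquad(i\le j).$$
Then $N_{ij}[1/t]=D_\alpha$. The counit shows that $N_{ii}=N_i$ and $N_{12}\subseteq N_1\cap N_2$. Coassociativity and flatness give $\Delta N_{12}\subseteq N_1\otimes N_{12}$ and $\Delta N_{12}\subseteq N_{12}\otimes N_2$. So we have a coalgebra
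$$T_\alpha=\bigoplus_{i\le j}N_{ij}e_{ij},\qquad\Delta(ce_{ij})=\sum_{i\le l\le j}c_1e_{il}\otimes c_2e_{lj}.$$
Define $N'_i$, $N'_{ij}$ and $T_\beta$ likewise.

The injection $\Delta:N_{ij}\to N_i\otimes N_j$ has torsion-free cokernel, which is therefore flat. The $\boxtimes$-product of two such injections again has flat cokernel. Consequently
$$N_{ij}\boxtimes N'_{i'j'}=\{c\in D_\alpha\boxtimes D_\beta:\Delta c\in(N_i\boxtimes N'_{i'})\otimes(N_j\boxtimes N'_{j'})\}.$$
By (i), $S^{\pm1}$ preserves the right side. Acting on each summand, $S$ thus defines a coalgebra automorphism of $T_\alpha\boxtimes T_\beta$.

**(iii) The algebras.** Write $N^\vee=\operatorname{Hom}_{K[[t]]}(N,K[[t]])$, with the topology of pointwise $t$-adic convergence. Use the same notation over $K[[u]]$ and $K[[t,u]]$. These spaces are linearly compact over $K$, and
$$N^\vee\hat\otimes_KN'^\vee=(N\boxtimes N')^\vee.$$
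This is clear for free modules and follows in general from presentations. Convolution is jointly continuous, so $T_\alpha^\vee$ is a pseudocompact $K$-algebra.

Let $A\subseteq\prod_\alpha T_\alpha^\vee$ consist of the families whose $(1,1)$-entries are the extensions of a single $f\in H_I^*$. The other entries are arbitrary. This is a closed subalgebra, with character $\chi_A=f(1)$. Define $B$ and $\chi_B$ from $J$ in the same way.

Precomposition with $S$ is an automorphism $\Sigma$ of $\prod_{\alpha,\beta}(T_\alpha\boxtimes T_\beta)^\vee$. Modulo $t^n$, naturality identifies $S_{\alpha,\beta}$ with the base change of $S_{I,\beta}$. This remains true after inverting $u$, and hence on $H_\alpha\boxtimes T_\beta$.

So $\Sigma^{\pm1}$ preserves $A\hat\otimes\prod T_\beta^\vee$. By symmetry it preserves $(\prod T_\alpha^\vee)\hat\otimes B$, and therefore their intersection $A\hat\otimes B$. The character conditions of Theorem C hold because $S$ fixes $1\otimes h$ and $h\otimes1$.

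**(iv) The centres.** For a given $\alpha$, let $\epsilon_{12},\epsilon_{22}\in A$ be the counit of $D_\alpha$ on the indicated summand and zero elsewhere. Take a central element of $A$, with diagonal entries $\tilde f$ and $z_\alpha$.

Commuting with $\epsilon_{22}$ kills its $(1,2)$-entry. Commuting with $\epsilon_{12}$ gives $\tilde f=z_\alpha$ on $N_{12}$, hence on $D_\alpha$. Commuting with $P_\alpha^\vee$ makes $z_\alpha$ a central functional, since $P_\alpha$ is free.

Thus $\tilde f$ is central on every arc. By Lemma 3, $f$ and all $z_\alpha$ are the same multiple of the counit. So $Z(A)=K$, and likewise $Z(B)=K$.

**(v) Conclusion.** By Theorem C, $\Sigma=\operatorname{Ad}(g)$ for a unit $g\in A\hat\otimes B$. The $(11,11)$-entries of $g$ are the extensions of one invertible functional $r$ on $H_I\otimes H_J$. Rescale so that $r(1\otimes1)=1$.

Since $S$ preserves the counit, $g$ commutes with $\epsilon_{12}\otimes\epsilon_{12}$. So $\tilde r$ agrees with the $(22,22)$-entry of $g$ on $D_\alpha\boxtimes D_\beta$.

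Conjugation by that entry is precomposition with $S$ on all of $(P_\alpha\boxtimes P_\beta)^\vee$. As $P_\alpha\boxtimes P_\beta$ is free, the entry satisfies (2). Hence $\tilde r$ satisfies (2) on $H_\alpha\boxtimes H_\beta$. Setting $u=t$ shows that $r$ is admissible. ∎

### 4.2 Proof for general $\Lambda$

Choose $0\ne\nu\in\mathfrak m$ with $\nu\mathfrak m=0$. By induction on $\dim\Lambda$, an admissible functional exists modulo $\nu$. The coalgebras $H_I,H_J$ are free over $K\otimes\Lambda$, and each is the direct sum of the span of $1$ and $\ker\epsilon$. So we can lift the functional to an invertible $r$ with $r(1\otimes-)=r(-\otimes1)=\epsilon$.

Write $\operatorname{Ad}_f=f*\mathrm{id}*f^{-1}$. By Lemma 2 and flatness,
$$\operatorname{Ad}_{\tilde r}^{-1}\circ S_{\alpha,\beta}=\mathrm{id}+\nu s,$$
where $s$ is a coderivation of $\bar H_\alpha\boxtimes\bar H_\beta$. These coderivations kill $1\otimes h$ and $h\otimes1$, and are compatible with $\pi$ in each variable. It suffices to find a functional $\rho$ on $\bar H_I\otimes\bar H_J$ with $\rho(1\otimes1)=0$ and
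$$s=\tilde\rho*\mathrm{id}-\mathrm{id}*\tilde\rho,\tag{3}$$
since $(\epsilon+\nu\rho)*r$ is then admissible.

Consider triples $\theta=(\alpha,a,c)$, where $c\in\bar H_\alpha$ and $a:\bar H_\alpha\to K((t))$ is $K[[t]]$-linear. Put
$$\langle a,c\rangle=c_1a(c_2)-a(c_1)c_2,\qquad\partial\theta=\operatorname{Res}_t\pi\langle a,c\rangle\in\bar H_I.$$
We may multiply $a$ by any power of $t$. So a functional kills all $\partial\theta$ exactly when it is central on all arcs. By Lemma 3, the $\partial\theta$ span $\ker\epsilon$. The same holds for triples $\theta'=(\beta,b,c')$ at $J$.

The map $s^*:\xi\mapsto\xi s$ is a derivation for convolution. Regard $a,b$ as the commuting functionals $a\otimes\epsilon$ and $\epsilon\otimes b$. Then $[s^*a,b]=[s^*b,a]$, that is,
$$(s^*a)(c\otimes\langle b,c'\rangle)=(s^*b)(\langle a,c\rangle\otimes c')$$
in $K[[t,u]][1/tu]$. Take the coefficient of $t^{-1}u^{-1}$ and use compatibility with $\pi$:
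$$\operatorname{Res}_t(s^*a)(c\otimes\partial\theta')=\operatorname{Res}_u(s^*b)(\partial\theta\otimes c').$$
The left side is linear in $\partial\theta'$ and the right side is linear in $\partial\theta$. Their common value therefore defines a bilinear form $\rho$ on $\ker\epsilon\times\ker\epsilon$. Extend it by zero when either argument is $1$.

By construction, $s^*a=[\tilde\rho,a]$ on $\bar H_\alpha\otimes\bar H_J$. Expanding in $u$ gives the same identity on $\bar H_\alpha\boxtimes\bar H_\beta$. Likewise $s^*b=[\tilde\rho,b]$. The Leibniz rule gives $s^*(a\otimes b)=[\tilde\rho,a\otimes b]$. By flatness, the functionals $a\otimes b$ separate elements, so (3) holds. ∎

## 5. Proof of Theorem A

Let $U\subseteq X^n\times X^{n'}$ be the open set where the two tuples are disjoint. Let $\mathcal H$ be the sheaf $H_I\otimes H_J$ on $U$, with its connection.

Since $X$ is smooth, a natural family of functionals is the same as a collection of horizontal maps $\mathcal H\to\mathcal O_U\otimes\Lambda$ compatible with diagonals and permutations. Since $U$ is reduced, such a map is determined by its fibres at $k$-points.

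**The pointwise solutions are algebraic.** Let $r_\eta$ be the admissible functional at the generic point, over $F=k(U)$. For $p\in U(k)$, let $r_p$ be the admissible functional at $p$. Extend it to $\tilde r_p$ over $R=\hat{\mathcal O}_{U,p}=k[[s]]$, and put $F'=\operatorname{Frac}R\supseteq F$.

We claim that $\tilde r_p$ is admissible over $F'$. In étale coordinates, each point of an arc over $F'[[t]]$ has the form $s_i+w_j(t)$ with $w_j(0)=0$. The arc therefore arises by the substitution $R[[w]]\to F'[[t]]$ from the configuration $\{s_i+w_j\}$ over $k[[s,w]]$.

That configuration is a deformation of $p$. By Lemma 2, the extension of $r_p$ satisfies (2) on it. By iteration of extensions, this is also the extension of $\tilde r_p$. Substituting proves the claim.

By Lemma 2, $r_\eta$ is also admissible over $F'$. Uniqueness gives $r_\eta=\tilde r_p$. Hence $r_\eta$ maps the stalk $\mathcal H_p$ into
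$$(F\cap\hat{\mathcal O}_{U,p})\otimes\Lambda=\mathcal O_{U,p}\otimes\Lambda.$$
The same holds for its inverse.

So $r_\eta$ is regular and invertible on $U$, and it satisfies (2) by flatness. It is horizontal because its completions are the extensions $\tilde r_p$. Its fibre $r_p$ depends only on the two underlying sets, so it is compatible with diagonals and permutations. We have constructed a natural invertible solution $r$ of (R1) with $r(1\otimes-)=r(-\otimes1)=\epsilon$.

**Central families are scalars.** Let $f$ be a natural central family on a product of any number of disjoint factors. Its restriction to an arc is the extension of its fibre. By Lemma 3, $f=f(1)\epsilon$. The function $f(1)$ is horizontal on connected varieties and compatible with diagonals, so it is a constant in $\Lambda$.

**Part 1.** If $r'$ solves (R1), then $r^{-1}*r'$ is central. So $r'\in\Lambda r$.

**Part 2.** By (R1) and associativity, both sides of each equation in (R2) intertwine the same two triple products. These products are isomorphisms, so the ratio of the two sides is central. It has value $1$ at $1\otimes1\otimes1$, so it equals $\epsilon$.

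Likewise $r_{21}*r$ intertwines $m$ with itself, so it equals $\epsilon$. Finally,
$$r_{12}*r_{13}*r_{23}=r_{12}*r(m\otimes\mathrm{id})=r(m^{\rm op}\otimes\mathrm{id})*r_{12}=r_{23}*r_{13}*r_{12}.$$

**Part 3.** Any spectral R-matrix is $\lambda r$ for a unit $\lambda$, and (R2) forces $\lambda=\lambda^2$. So $r$ is the only one. Now apply Proposition 1.

**Part 4.** By uniqueness, every $k$-point of the group fixes $r$. The product of the group with $U$ is reduced, so $r$ is invariant. ∎

## 6. Examples and sharpness

Let $X$ be a curve. Let $L_I^+G$ be the group scheme of maps to $G$ from the formal neighbourhood of $I$. It is a limit of smooth affine group schemes, and $H_I=\mathcal O(L_I^+G)$ is a strong factorisation bialgebra with $m=m^{\rm op}$. In particular, $\epsilon$ is a spectral R-matrix.

We will use the following bicharacter. Take a subgroup $\mathbb G_a\subseteq G$ and a function $\kappa$ on $X^2$ minus the diagonal. The algebra $\mathcal O(L_I^+\mathbb G_a)$ is the symmetric algebra on the distributions supported on $I$. Evaluating on $\kappa$ pairs the generators at $I$ with those at $J$, and this extends uniquely to a Hopf pairing. Let $\gamma^\kappa$ be its pullback to $H_I\otimes H_J$. It is natural and invertible, it satisfies (R2), and all its legs commute.

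**Proof of Corollary B.** Suppose $Z(G)=1$, and let $f\in H_x^*$ be central on all arcs. Take the arc $\alpha=\{x,x+t\}$.

Restriction of jets gives a coalgebra map $P_\alpha\to H_\alpha$. It is an isomorphism after inverting $t$, and at $t=0$ it is the multiplication of $H_x$. So $a\otimes b\mapsto f(ab)$ is central. In particular, $f$ kills the ideal generated by the elements
$$a_1\lambda(a_2)-\lambda(a_1)a_2\qquad(a\in H_x,\ \lambda\in H_x^*).$$
This ideal defines the centre of $L_x^+G$. A central jet commutes with all constant jets, so it takes values in $Z(G)=1$. The ideal is therefore $\ker\epsilon$, and $f\in K\epsilon$.

So $H$ is centreless. Theorem A applies to its deformations over each $k[\hbar]/\hbar^n$, and uniqueness makes the resulting R-matrices compatible in $n$.

Conversely, a nontrivial $Z(G)$ contains $\mathbb G_a$ or some $\mu_n$ with $n>1$. In the first case, $\gamma^1$ is a second R-matrix. In the second, constant jets in $\mu_n$ grade $H$ by subcoalgebras. For a primitive $n$th root of unity $\zeta$, the functional $\zeta^{|a||b|}\epsilon(a)\epsilon(b)$ is then a second R-matrix. ∎

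**The R-matrix can have poles, even for $\Lambda=k$.** Let $X=\mathbb A^1$ and $G=\mathrm{PGL}_2$. Use the subgroup generated by a root vector $e$, and put $\gamma=\gamma^\kappa$ with $\kappa=1/(2(w-z))$.

The Drinfeld twist $\gamma*m*\gamma^{-1}$ is associative, because both bracketings conjugate the triple product by $\gamma_{12}*\gamma_{13}*\gamma_{23}$. Being centreless depends only on the coalgebras, so Theorem A applies. The unique R-matrix is $\gamma_{21}*\gamma^{-1}$. On evaluation representations at $z,w$ it acts as
$$\exp\!\left(\frac{e\otimes e}{z-w}\right).$$

**Existence can fail when there is a centre.** Let $G=\mathbb G_m$. Grade $H$ by the weight of constant jets, and let $\phi$ be the automorphism induced by inversion. Then
$$m'(a\otimes b)=m(a\otimes\phi^{|a|}b)$$
is an associative coalgebra isomorphism satisfying the unit conditions, since $\phi$ is an involution preserving parity.

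As $H$ is cocommutative, an R-matrix would force $m'=m'^{\,\rm op}$. Let $a,b$ be the functions evaluating a jet at two distinct points. On $a\otimes b$, the two products give $ab^{-1}$ and $a^{-1}b$. So $(H,m')$ has no spectral R-matrix and no braiding.
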